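\documentclass[a4paper,12pt]{article}
\usepackage{amssymb,amsmath}
\newtheorem{The}{Theorem}[subsection]
\newtheorem{Lem}[The]{Lemma}
\newtheorem{Prop}[The]{Proposition}
\newtheorem{Def}[The]{Definition}
\newtheorem{Ex}[The]{Example}
\newcommand{\C}{\mathbb{C}}
\newcommand{\R}{\mathbb{R}}
\newcommand{\db}{\bar\partial}
\newcommand{\ddb}{i\partial\bar\partial}
\newcommand{\cI}{\mathcal{I}}
\newcommand{\cO}{\mathcal{O}}
\begin{document}

\begin{center}
{\Large\bf Sharp Global $L^2$ Estimates for the Extension of Full Jets}
\end{center}
\begin{center}
Claude\\
Autonomous unpublished manuscript
\end{center}

\vspace{3ex}

\noindent{\small{\bf Abstract.} We extend $k$-jets of sections of an adjoint line bundle from a submanifold of a weakly pseudoconvex K\"ahler manifold, all transversal derivatives of orders $0,\dots,k$ being prescribed. The $L^2$ estimate holds on the whole manifold. The derivative of order $k$ enters with the optimal constant, up to a factor $1+\varepsilon$, and each lower derivative with the optimal power of a local radius. In the setting of Popovici's theorem, the exponential dependence on the curvature becomes a polynomial one, with sharp exponents. For $k\geq 2$ we show that a bound on the curvature alone does not suffice. A polynomial estimate is also proved for subschemes defined by multiplier ideals.}

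\vspace{3ex}

\subsection{Introduction}

The theorem of Ohsawa and Takegoshi ([OT87]), like its geometric version due to Manivel ([Man93]), extends sections from a submanifold with a constant independent of the line bundle. Popovici ([Pop05]) prescribed in addition the transversal derivatives up to an order $k$. His estimate is confined to a relatively compact set, and the constant given by his proof grows exponentially with the curvature. Here we prove an estimate on the whole manifold and determine the cost of each derivative.

Let $(X,\omega)$ be a K\"ahler manifold of dimension $n$ with a smooth plurisubharmonic (psh) exhaustion $\Phi$, and put $X_b=\{\Phi<b\}$. Let $E$ be a Hermitian holomorphic vector bundle of rank $r$, let $s\in H^0(X,E)$ be transverse to the zero section, and put $Y=\{s=0\}$. Let $L$ be a holomorphic line bundle with a possibly singular metric $h$, of class $C^k$ near $Y$. We fix $k\geq1$ and set $m=r+k$. A {\it $k$-jet} is a section $f\in H^0(X,K_X\otimes L\otimes\cO_X/\cI_Y^{k+1})$. An {\it extension} of $f$ is a section $F\in H^0(X,K_X\otimes L)$ which induces $f$.

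\begin{Def}
For $y\in Y$ and $\xi\in E_y$, let $\nu\in (T_yY)^\perp$ be the vector with $ds(\nu)=\xi$. For $0\leq j\leq k$ put
$$P_jf(y;\xi)=\frac1{j!}\,\big((\nabla^{1,0})^j\tilde f\big)(\nu,\dots,\nu),$$
where $\tilde f$ is any local holomorphic lifting of $f$ and $\nabla$ is induced by the Chern connections of $\omega$ and $h$. We denote by $|f|_j^2(y)$ the mean value of $|P_jf(y;\xi)|^2$ on the sphere $|\xi|=1$, and we equip $Y$ with the measure
$$d\mu=\frac{\pi^r}{(r-1)!}\,|\Lambda^r(ds)|^{-2}\,dV_Y .$$
\end{Def}

\noindent Here $dV$ and $dV_Y$ are the Riemannian volumes, and $|\Lambda^r(ds)|^2$ is the real Jacobian of $ds:(TY)^\perp\to E$.

The weights in our estimate are powers of a radius on which the data have bounded geometry. Write $P(t)=\{(z',z'')\in\C^r\times\C^{n-r}\,;\,|z'|<t,\ |z''|<t\}$.

\begin{Def}\label{Def:scale}
A {\rm scale} is a smooth function $R:X\to\,]0,1]$ such that $-\log R$ is psh. It is {\rm $A$-admissible} if every $y\in Y$ is the centre of a holomorphic chart $W_y\simeq P(1)$, with holomorphic frames of $E$ and $L$, in such a way that:

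\noindent(i) $s=R(y)\,z'$ on $W_y$;

\noindent(ii) the matrices of $\omega/R(y)^2$, of the metric of $E$ and of $h$, as well as their inverses, have $C^k$ norm at most $A$, and $\log(R/R(y))$ has $C^1$ norm at most $A$;

\noindent(iii) the charts $W_y$ cover $\{|s|<R/A\}$.
\end{Def}

\begin{Ex}{\rm
Let $h$ be smooth. If $X$ is compact, every small constant is admissible. For arbitrary $X$, suppose that $ds:(TY)^\perp\to E$ and its inverse are bounded. Then $R=\int_\Phi^{\infty}e^{-\beta(t)}dt$ is admissible when the convex function $\beta$ is large and increases fast enough. Indeed, the tail of a log-concave function is log-concave, and $R$ and $|dR|$ can be made smaller than any given positive continuous function.}
\end{Ex}

\begin{The}\label{The:main}{\bf (Main theorem)} Assume that $|s|\leq1$ and that, for some $\delta>0$,
\begin{equation}\label{eq:curv}
i\Theta_h(L)+t\,\ddb\log|s|^2\geq0\qquad\mbox{for } t=m \mbox{ and } t=m+\delta
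\end{equation}
in the sense of currents. Let $R$ be an $A$-admissible scale and let $a>0$. Let $c$ be a smooth positive nondecreasing function on $]-\infty,0]$ with $\int_{-\infty}^0e^{-kt}c(t)\,dt<\infty$. Set
$$C_0=\frac{c(0)}{\delta}+\int_{-\infty}^0c(t)\,dt,\qquad \|f\|_j^2=\int_Y\frac{|f|_j^2}{R^{2(k-j)}}\,R^{2a}\,d\mu .$$
Then, for every $\varepsilon>0$, every $k$-jet $f$ for which these norms are finite has an extension $F$ such that
$$\int_X\frac{c(\log|s|^2)}{|s|^{2(r+k)}}\,|F|^2\,R^{2a}\,dV\ \leq\ (1+\varepsilon)\,C_0\,\|f\|_k^2+C\sum_{j<k}\|f\|_j^2 .$$
The constant $C$ depends only on $n,k,A,a,\delta,c$ and $\varepsilon$.
\end{The}

\noindent{\bf Explanations.} (a) The choice $c(t)=e^{kt}(2-t)^{-2}$ gives the usual weight $|s|^{-2r}(2-\log|s|^2)^{-2}$. When $R$ is constant, the factors $R^{2a}$ cancel.

(b) The geometry enters only through $R$ and $A$. Outside the charts $W_y$, the metric $h$ may have any singularities compatible with (\ref{eq:curv}).

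(c) An induction on the order of the jet, as in [Pop05], requires positivity at $t=r+j$ for every $j\leq k$. This does not follow from (\ref{eq:curv}), and we do not use it.

\vspace{1ex}

Under the curvature hypotheses of [Pop05] no scale has to be given, and we obtain the following statement.

\begin{The}\label{The:compact} Let $h$ be smooth. Assume that $i\Theta_h(L)+m\,\ddb\log|s|^2$ is semipositive and that, for a continuous function $\alpha\geq1$,
$$i\Theta_h(L)+m\,\ddb\log|s|^2\geq\alpha^{-1}\frac{\{i\Theta(E)s,s\}}{|s|^2},\qquad |s|\leq e^{-\alpha}.$$
Let $\Omega\Subset X_b$ be open, and put
$$M=1+\max_{0\leq l\leq k-1}\ \sup_{X_b}|\nabla^l\Theta_h(L)|^{2/(l+2)}.$$
Then, for every $\eta>0$, every $k$-jet $f$ has an extension $F$ to $X$ such that
$$\int_\Omega\frac{|F|^2}{|s|^{2r}(\log|s|)^2}\,dV\ \leq\ C\sum_{j=0}^kM^{k-j}\int_{Y\cap X_b}|f|_j^2\,d\mu+\eta .$$
The constant $C$ depends on $X,\omega,\Phi,E,s,k,b,\Omega$ and $\sup_{X_b}\alpha$, but not on $L$, $h$ or $f$.
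\end{The}

The term $\eta$ can be absorbed if one integrates over all of $Y$, as in [Pop05]. The theorem also holds with the derivatives used there (see section \ref{sec:compact}). For the powers $L^p$ of a semipositive bundle satisfying the hypotheses, the constant $e^{O(p)}$ becomes $O(p^k)$.

One would like to remove $R$ and $M$ altogether. Berndtsson showed in the appendix of [CP24] that already for $1$-jets in the disc no constant works for all weights. The next theorem says that our powers of $R$ and $M$ are the right ones.

\begin{The}\label{The:sharp}
(i) In theorem \ref{The:main}, $C_0$ cannot be replaced by a smaller constant.

(ii) In theorem \ref{The:main} with $a=k$, for no $j<k$ can the weight $R^{2j}$ in $\|f\|_j^2$ be replaced by a weight which is $o(R^{2j})$ as $R\to0$. The estimate with all powers of $R$ deleted fails for flat metrics on a bounded convex domain of $\C^2$.

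(iii) In theorem \ref{The:compact}, no exponent $k-j>0$ can be lowered. There are examples with $M\to\infty$ in which the coefficient of the $j$-th integral must be at least a constant times $M^{k-j}/(\log M)^2$, and at least a constant times $M/\log M$ if $k=1$.

(iv) If $k\geq2$, the coefficient of the $0$-th integral in theorem \ref{The:compact} cannot be bounded in terms of the $C^{k-2}$ norm of $\Theta_h(L)$.
\end{The}

By (iv), the main theorem of [Pop05] (we refer to the arXiv version), whose constant depends on $L$ only through $\sup_\Omega|\Theta_h(L)|$, has to be corrected when $k\geq2$. Theorem \ref{The:compact} does so with the least possible number of derivatives.

Our last result allows singular subvarieties. A function $\Psi$ has {\it neat analytic singularities} if it is locally the sum of a smooth function and a nonnegative multiple of $\log\sum|q_l|^2$, with finitely many holomorphic $q_l$. We write $\cI(\Psi)$ for its multiplier ideal.

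\begin{The}\label{The:sing} Let $\Psi$ have neat analytic singularities, let $\delta>0$ be a continuous function on $X$, and let $\Omega\Subset X_b$. There are constants $C,N$ with the following property. Let $(L,h)$ be a smooth Hermitian line bundle with $i\Theta_h(L)+(1+t\delta)\,\ddb\Psi\geq0$ for $t\in[0,1]$, and let $M\geq1+\sup_{X_b}|\Theta_h(L)|$. Suppose that $f\in H^0(X,K_X\otimes L\otimes\cO_X/\cI(\Psi))$ has a holomorphic lifting of norm at most $1$ on $B(x,M^{-1/2})\cap X_b$, for every $x\in X_b$. Then $f$ has an extension $F$ to $X$ with $\int_\Omega|F|^2dV\leq CM^N$.
\end{The}

Let us compare with the work done since [Pop05]. Rao and Zhang ([RZ21]) generalized the denominator in that theorem. McNeal and Varolin ([MV17]) obtained a constant $C^k$ for a special class of hypersurfaces. Powers of a positive bundle were treated by Hisamoto ([His12]) and Finski ([Fin22]). For jets whose derivatives of order $<k$ vanish, a global estimate is due to Demailly ([Dem16]), and the optimal constant to Hosono ([Hos17]) and Zhou--Zhu ([ZZ19]); this is our $C_0$. Xu and Zhou ([XZ22], [XZ26]) obtain optimal estimates when the jet is already extended to a sublevel set of a weight. For full jets, Cao, Demailly and Matsumura ([CDM17]) proved extension without estimates on holomorphically convex manifolds.

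Demailly asked for $L^2$ estimates when several orders are prescribed at once ([Dem16], Question 2.15). Theorems \ref{The:main} and \ref{The:sing} provide such estimates for line bundles. We do not determine the best $N$ in theorem \ref{The:sing}, the growth of $C$ with $k$, or the logarithmic factor left open by theorem \ref{The:sharp}(iii).

The proof of the main theorem has two parts. In section \ref{sec:glue} we glue the Taylor polynomials of $f$ by solving a sequence of approximate $\db$-equations. The sequence is bounded because a holomorphic section of $\cI_Y^{k+1}$ has only a small part of its weighted norm close to $Y$. In section \ref{sec:final} one more equation gives the constant $C_0$. The last three sections prove theorems \ref{The:compact}, \ref{The:sharp} and \ref{The:sing}.

\subsection{Ingredients}

For a singular metric $H$ on $L$, we say that a holomorphic section of $K_X\otimes L$ lies in $\cI(H)$ if it is locally $L^2$ for $H$. If $v=\sum d\bar z_l\wedge v_l$ is an $L$-valued $(n,1)$-form and $\gamma=i\sum\gamma_{lp}\,dz_l\wedge d\bar z_p\geq0$, then $|v|^2_{\gamma,H}\in[0,\infty]$ denotes the squared norm of $(v_l)$ for $H$ and the Hermitian form dual to $(\gamma_{lp})$. The following estimate is due to Demailly.

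\begin{Lem}\label{Lem:dbar} Suppose that $i\Theta_H(L)\geq\gamma$, where $\gamma\geq0$ is continuous, and let $t\geq0$. Let $v$ be a $\db$-closed $(n,1)$-form, locally $L^2$ for $H$, with $Q=\int_X|v|^2_{\gamma+t\omega,H}\,dV<\infty$. Then $v=\db u+e$ with
$$\int_X|u|^2_H\,dV\leq Q,\qquad\int_X|e|^2_{\omega,H}\,dV\leq tQ .$$
\end{Lem}

\noindent{\it Proof.} Let $t>0$ first. On $X_b$, the metric $H$ is an increasing limit of metrics $H_\nu$ which are smooth outside analytic sets $Z_\nu$ and have curvature at least $\gamma-\varepsilon_\nu\omega$, with $\varepsilon_\nu\to0$ ([Dem94], Theorem 6.1; see [ZZ19], section 3, for relatively compact sets). The manifold $X_b\setminus Z_\nu$ carries a complete K\"ahler metric ([Dem82], Theorem 1.5). On such a manifold, [Dem16], Proposition 3.12, with constant twisting functions, gives $v=\db u_\nu+e_\nu$ with
$$\|u_\nu\|_{H_\nu}^2+(t+\varepsilon_\nu)^{-1}\|e_\nu\|_{H_\nu}^2\leq\int_{X_b}|v|^2_{i\Theta_{H_\nu}+(t+\varepsilon_\nu)\omega,\,H_\nu}\,dV\leq Q .$$
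The equation extends across $Z_\nu$ ([Dem82], Lemma 6.9). Take weak limits as $\nu\to\infty$, then as $b\to\infty$. The case $t=0$ follows by letting $t\to0$. \hfill$\Box$

\vspace{1ex}

We also need a Runge-type argument and frames with bounded weights. Both are standard.

\begin{Lem}\label{Lem:runge} Suppose that $i\Theta_H(L)\geq0$. Let $F_l\in H^0(X_{b+l},K_X\otimes L)$, $l=0,1,\dots$, have their differences in $\cI(H)$. For $\Omega\Subset X_b$ and $\eta>0$, there is $F\in H^0(X,K_X\otimes L)$ such that all $F-F_l$ lie in $\cI(H)$ and $\int_\Omega|F-F_0|^2_H\,dV\leq\eta$.
\end{Lem}

\noindent{\it Proof.} Let $\sup_\Omega\Phi<b_0<b$. Take a locally finite partition of unity $(\vartheta_l)$ on $\R$ with $\vartheta_l$ supported in $]-\infty,b+l[$ and $\vartheta_0=1$ on $]-\infty,b_0]$. Put $G=\sum\vartheta_l(\Phi)F_l$. Then $\db G=\db\Phi\wedge G'$, where $G'=\sum\vartheta_l'(\Phi)F_l$ vanishes on $X_{b_0}$. It is locally $L^2$ for $H$ because $\sum\vartheta_l'=0$.

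Choose a smooth convex nondecreasing $\beta$ which vanishes on $]-\infty,\sup_\Omega\Phi]$, satisfies $\beta''\geq1$ on $[b_0,\infty[$, and is so large there that $\int_X|G'|^2_He^{-\beta(\Phi)}dV\leq\eta$. Solve $\db u=\db G$ by lemma \ref{Lem:dbar}, with the metric $He^{-\beta(\Phi)}$, $\gamma=\beta''(\Phi)\,i\partial\Phi\wedge\db\Phi$ and $t=0$. Take $F=G-u$. \hfill$\Box$

\begin{Lem}\label{Lem:frame} A smooth Hermitian line bundle on $P(2)$ whose curvature has $C^{k-1}$ norm at most $A$ has a holomorphic frame on $P(1)$ whose weight has $C^k$ norm at most $C(n,k)A$.
\end{Lem}

\noindent{\it Proof.} The Poincar\'e formula gives a real $1$-form $U$ with $dU=i\Theta$ and $|U|\leq CA$. Solve $\db g=U^{0,1}$ with H\"ormander's estimate. Then $\varphi=2\,\mathrm{Im}\,g$ satisfies $\ddb\varphi=i\Theta$ and $\|\varphi\|_{L^2}\leq CA$. The interior $W^{k+1,p}$ estimate for the Laplacian, with $p>2n$, bounds $\varphi$ in $C^k(P(1))$. Since $\varphi$ differs from the weight of any frame by a pluriharmonic function, it is the weight of a frame. \hfill$\Box$

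\vspace{1ex}

Finally, we fix a smooth convex function $\kappa$ on $\R$ which is constant on $]-\infty,-1]$ and equal to $t$ on $[0,\infty[$. Thus $0\leq\kappa'\leq1$, the function $\kappa''$ is supported in $[-1,0]$ and has integral $1$, and $\max(t,-1)\leq\kappa(t)\leq\max(t,0)$.

\subsection{Proof of theorem \ref{The:main}: a first extension}\label{sec:glue}

\noindent{\bf A gluing principle.} Let $R$ be a scale, and let $\psi:X\to[-\infty,\infty[$ be continuous, and smooth where it is finite. Let $H$ be a singular metric such that $i\Theta_H\geq0$ on $X$ and $i\Theta_H+\delta'\ddb\psi\geq0$ on $\{\psi>-\infty\}$, for some $\delta'>0$. Put
$$T=\{\psi\leq0\},\quad\chi=1-\kappa'(\psi),\quad H'=He^{-\delta'\kappa(\psi)},\quad[g]_U=\int_U|g|^2_{\omega,H'}\,dV .$$
Then $\chi$ is supported in $T$, and $i\Theta_{H'}\geq\gamma:=\delta'\kappa''(\psi)\,i\partial\psi\wedge\db\psi$.

A {\it $B$-covering} of $T$ consists of countably many coordinate balls $U_i$ of radius at most $1$, numbers $R_i\in\,]0,1]$, and smooth functions $\theta_i\geq0$ with compact supports $V_i\subset U_i$, such that:

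\begin{itemize}
\item on $U_i$, the function $R/R_i$ and the eigenvalues of $\omega/R_i^2$ lie in $[1/B,B]$;
\item each $U_i$ meets at most $B$ of the $U_j$;
\item $|d\theta_i|_\omega\leq B/R_i$, and $\sum\theta_i=1$ near $T$.
\end{itemize}

\begin{Prop}\label{Prop:glue} There are $\epsilon_0,C>0$, depending only on $n,B,\delta'$, with the following property. Assume that for all $i,j$, equal or not, and every holomorphic section $g$ on $U_i\cap U_j$ lying in $\cI(H)$,
\begin{equation}\label{eq:nc}
[g]_{T\cap V_i\cap V_j}\leq\epsilon_0\,[g]_{(U_i\cap U_j)\setminus T}.
\end{equation}
Let $g_i\in H^0(U_i,K_X\otimes L)$ have their differences in $\cI(H)$, and suppose that $\mathcal N=\sum_i[g_i]_{U_i\cap\{\psi\geq-1\}}$ is finite. Put $G_0=\chi\sum\theta_ig_i$. Then there is $F\in H^0(X,K_X\otimes L)$ such that all $F-g_i$ lie in $\cI(H)$ and $[F-G_0]_X\leq C\mathcal N$.
\end{Prop}

\noindent{\it Proof.} Suppose first that
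\begin{equation}\label{eq:finite}
\sum_iR_i^{-2}[g_i]_{U_i\setminus T}<\infty .
\end{equation}
Consider $t\in\,]0,1]$ and holomorphic sections $F_i$ on $U_i$ with $F_i-g_i$ in $\cI(H)$. Set
$$I_1=\sum_i[F_i-g_i]_{T\cap V_i},\qquad I_2=\sum_{i,j}R_i^{-2}[F_i-F_j]_{T\cap V_i\cap V_j},$$
and assume that $Q=\mathcal N+I_1+I_2/t$ is finite. The section $G=\chi\sum\theta_iF_i$ satisfies
$$\db G=-\kappa''(\psi)\,\db\psi\wedge\sum_i\theta_iF_i+\chi\sum_{i,j}\theta_j\,\db\theta_i\wedge(F_i-F_j).$$
Measuring the first term with $\gamma$ and the second with $t\omega$, we obtain $\int_X|\db G|^2_{\gamma+t\omega,H'}\,dV\leq CQ$. By lemma \ref{Lem:dbar},
$$\db(G-u)=e,\qquad[u]_X\leq CQ,\qquad[e]_X\leq CtQ .$$
The form $e$ is closed and $H'$ has psh weights. H\"ormander's estimate on the ball $U_i$ ([H\"or90], Theorem 4.4.2) therefore gives $w_i$ with $\db w_i=e$ and $[w_i]_{U_i}\leq CR_i^2[e]_{U_i}$.

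The sections $\tilde F_i=G-u-w_i$ are holomorphic. Moreover $\tilde F_i-g_i$ lies in $\cI(H)$, because
\begin{equation}\label{eq:loc}
G-g_i=\chi\sum_j\theta_j(F_j-g_i)-\kappa'(\psi)\,g_i
\end{equation}
is locally $L^2$ for $H$. We have $\tilde F_i-\tilde F_j=w_j-w_i$, and outside $T$ we have $\tilde F_i-g_i=-(u+w_i+g_i)$. Hence (\ref{eq:nc}) gives, for the new family,
$$\tilde I_1\leq\epsilon_0\sum_i[u+w_i+g_i]_{U_i\setminus T}\leq C\epsilon_0Q,$$
$$\tilde I_2\leq\epsilon_0\sum_{i,j}R_i^{-2}[w_i-w_j]_{U_i\cap U_j}\leq C\epsilon_0tQ .$$
Take $\tilde t=t/2$. If $\epsilon_0$ is small enough, then $\tilde Q\leq\mathcal N+Q/2$.

Start from $F_i=g_i$ and $t=1$, for which $Q$ is finite by (\ref{eq:nc}) and (\ref{eq:finite}), and iterate. We get $G_\nu,u_\nu,e_\nu,Q_\nu$ with $\limsup Q_\nu\leq2\mathcal N$ and
$$[G_\nu-u_\nu-G_0]_X\leq CQ_\nu,\qquad[e_\nu]_X\leq C\,2^{-\nu}Q_\nu .$$
Let $F-G_0$ be a weak limit of $G_\nu-u_\nu-G_0$. Then $\db F=0$ and $[F-G_0]_X\leq C\mathcal N$. By (\ref{eq:loc}), $F-g_i$ lies in $\cI(H)$.

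In general, replace $H$ by $H\,(1+(pR)^{-1})^{-2}$ with $p\geq1$. The curvature conditions persist because $\log(1+(pR)^{-1})$ is psh. The new factor is at most $p^2R^2$, so (\ref{eq:finite}) holds. Its values on $U_i$ differ by a ratio at most $B^4$, so (\ref{eq:nc}) holds with $B^4\epsilon_0$, which is harmless if we decrease $\epsilon_0$. The factor increases to $1$ as $p\to\infty$, and we take a weak limit once more. \hfill$\Box$

\vspace{2ex}

\noindent{\bf A covering along $Y$.} We now assume the hypotheses of theorem \ref{The:main}. Until the end of section \ref{sec:final}, constants depend only on $n,k,A,a,\delta,c$, and $\simeq$ means equality up to such constants. Put
$$H=h\,|s|^{-2m}R^{2a},\quad\psi_\lambda=\log\frac{|s|^2}{\lambda^2R^2},\quad T_\lambda=\{\psi_\lambda\leq0\},\quad\delta'=\min(\delta,1/2).$$
By (\ref{eq:curv}), $H$ and $\psi_\lambda$ satisfy the curvature conditions of the gluing principle. On the charts $W_y$ we have $\cI(H)=\cI_Y^{k+1}$.

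In each chart, the metric $\omega/R^2$ is comparable to the Euclidean one. Let $\tau>0$ be a small constant, and let $(y_i)$ be a maximal $\tau^2$-separated subset of $Y$ for the distance defined by $\omega/R^2$ on $X$. Put $R_i=R(y_i)$ and $U_i=\{|z|<\tau\}\subset W_{y_i}$. If the sets $P(4\tau)$ in the charts at $y_i$ and $y_j$ meet, then $y_j$ lies in the part $P(1/2)$ of $W_{y_i}$. By comparing volumes, this happens for boundedly many $j$.

By definition \ref{Def:scale}, for small $\lambda$ every point of $T_\lambda$ lies in a chart, where $|z'|\leq C\lambda$. It is thus within distance $C\lambda$ of $Y$. So there is a constant $\lambda_1$ such that the balls $\{|z|<\tau/4\}\subset U_i$ cover $T_{\lambda_1}$. Normalized bump functions supported in $\{|z|\leq\tau/2\}$ then give a $B$-covering of all $T_\lambda$ with $\lambda\leq\lambda_1$, for a constant $B$.

In $W_{y_i}$ we identify sections of $K_X\otimes L$ with functions, by means of $dz$ and the frame of $L$. Write $d\ell$ for Lebesgue measure and $b_i=R_i^{2(a-m)}$. Then
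\begin{equation}\label{eq:compare}
\begin{split}
|g|_H^2\,dV&\simeq b_i\,|g(z)|^2\,|z'|^{-2m}\,d\ell(z),\\
|f|_j^2\,R^{2(a+j-k)}\,d\mu&\simeq b_i\,|R_i^jP_jf|^2\,d\ell(z''),
\end{split}
\end{equation}
where the norm of a polynomial is that of its coefficients.

\vspace{2ex}

\noindent{\bf Local extensions.} Let $g_i=\sum_{j\leq k}f_j(z',z'')$ be the Taylor polynomial of $f$ in $W_{y_i}$, with $f_j$ holomorphic and homogeneous of degree $j$ in $z'$. By definition \ref{Def:scale}, the connection coefficients are bounded in $C^{k-1}$. The normal vector $\nu$ with $ds(\nu)=R_i\xi$ has $z'$-component $\xi$ and $z''$-component $O(|\xi|)$. Therefore
\begin{equation}\label{eq:triangular}
R_i^j\,P_jf\big((0,z'');z'\big)=f_j(z',z'')+\sum_{l<j}D_{jl}f_l,
\end{equation}
where the $D_{jl}$ are differential operators in $z''$ of order at most $k$, with bounded coefficients, acting on the coefficients of $f_l$.

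Let $n_{i,j}$ be $b_i$ times the sum of the squared $C^k$ norms of the coefficients of $f_0,\dots,f_j$ on $\{|z''|\leq\tau\}$. Solve (\ref{eq:triangular}) for $f_0,f_1,\dots$ in turn, using Cauchy's inequalities on a slightly smaller ball at each step. This gives
$$n_{i,j}\leq Cb_i\sum_{l\leq j}\int_{|z''|<4\tau}|R_i^lP_lf|^2\,d\ell(z'').$$
Put $S=\sum_{j\leq k}\|f\|_j^2$ and $S'=\sum_{j<k}\|f\|_j^2$. By (\ref{eq:compare}) and the bounded overlap,
\begin{equation}\label{eq:taylor}
\sum_in_{i,k}\leq CS,\qquad\sum_in_{i,k-1}\leq CS' .
\end{equation}

\noindent{\bf Verification of (\ref{eq:nc}).} Let $g$ be holomorphic on $\{|z'|<\tau^2\}\subset\C^r$ and vanish to order $k+1$ at $0$. Its homogeneous parts are orthogonal on spheres. The part of degree $l$ contributes a multiple of $\rho^{2(l-k)}$ to the integral of $|g|^2|z'|^{-2m}$ over $\{|z'|<\rho\}$. Hence, for $\rho\leq\tau^2$,
$$\int_{|z'|<\rho}\frac{|g|^2}{|z'|^{2m}}\,d\ell\leq\frac{2\rho^2}{\tau^4}\int_{\tau^2/2<|z'|<\tau^2}\frac{|g|^2}{|z'|^{2m}}\,d\ell .$$
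Let $\lambda\leq\lambda_0\leq\lambda_1$, with $\lambda_0$ small. If $(z',z'')\in T_\lambda\cap V_i\cap V_j$, then $|z'|\leq C\lambda$. The transversal ball of radius $\tau^2$ centred at $(0,z'')$ lies in $U_i\cap U_j$, and its part $|z'|>\tau^2/2$ misses $T_{\lambda_0}$. Integrating over these $z''$, we get
\begin{equation}\label{eq:thin}
\int_{T_\lambda\cap V_i\cap V_j}|g|_H^2\,dV\leq C\lambda^2\int_{(U_i\cap U_j)\setminus T_{\lambda_0}}|g|^2_H\,dV
\end{equation}
for all $g$ in $\cI_Y^{k+1}$ on $U_i\cap U_j$, with $C$ independent of $\lambda$ and $\lambda_0$.

Take $\psi=\psi_{\lambda_0}$. Since $\delta'\leq1/2$, we have $\lambda_0/C\leq H'/H\leq C$ on $U_i$. So (\ref{eq:nc}) holds with $C\lambda_0$ in place of $\epsilon_0$. We fix the constant $\lambda_0$ so that proposition \ref{Prop:glue} applies.

By (\ref{eq:taylor}), $\mathcal N\leq CS$. We obtain an extension $F_1$ of $f$ with $[F_1-G_0]_X\leq CS$. As $G_0=0$ outside $T_{\lambda_0}$, we have $\sum_i[F_1-g_i]_{U_i\setminus T_{\lambda_0}}\leq CS$. Now (\ref{eq:thin}) with $i=j$ gives
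\begin{equation}\label{eq:first}
\sum_i\int_{T_\lambda\cap V_i}|F_1-g_i|_H^2\,dV\leq C\lambda^2S\qquad(0<\lambda\leq\lambda_0).
\end{equation}

\subsection{Final estimate}\label{sec:final}

In this section $\lambda$ is small, $\psi=\psi_\lambda$ and $\chi=1-\kappa'(\psi)$. The constants do not depend on $\lambda$.

\vspace{1ex}

\noindent{\bf The size of $F_1$ near $Y$.} In the charts we have $|s|^2\leq C|z'|^2$. Since $c$ is nondecreasing, (\ref{eq:compare}), (\ref{eq:taylor}) and (\ref{eq:first}) give
\begin{equation}\label{eq:inside}
\int_{T_\lambda}c(\log|s|^2)\,|F_1|^2_H\,dV\leq C\Big(\lambda^2+\int_{-\infty}^{\log(C\lambda^2)}e^{-kt}c(t)\,dt\Big)S .
\end{equation}
The coefficient of $S$ tends to $0$ with $\lambda$.

On the support of $\kappa''(\psi)$ we have $|z'|\simeq\lambda$. Put $p_i(z)=R_i^kP_kf((0,z'');z')$. By (\ref{eq:triangular}), $g_i-p_i$ involves only $f_0,\dots,f_{k-1}$. Hence
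$$\sum_i\int\theta_i\,\kappa''(\psi)\,|g_i-p_i|_H^2\,dV\leq C\lambda^{-2k}S' .$$
In the integral $\int\theta_i\kappa''(\psi)|p_i|^2_H\,dV$, replace $\theta_i$, $R$ and the three metrics by their values at $(0,z'')$. The error is $O(\lambda\,n_{i,k})$. In the variable $\xi=R_iz'\in E_y$, where $y=(0,z'')$, the volume form becomes $|\Lambda^r(ds)|^{-2}d\ell(\xi)\,dV_Y$, and polar coordinates give
$$\int_{E_y}\frac{|P_kf(y;\xi)|^2}{|\xi|^{2m}}\,\kappa''\Big(\log\frac{|\xi|^2}{\lambda^2R(y)^2}\Big)\,d\ell(\xi)=\frac{\pi^r}{(r-1)!}\,|f|_k^2(y).$$
The modified integral is thus $\int_Y\theta_i|f|^2_kR^{2a}d\mu$, and these integrals add up to $\|f\|_k^2$. Write $F_1=p_i+(g_i-p_i)+(F_1-g_i)$ on $V_i$. By (\ref{eq:first}) and Minkowski's inequality,
\begin{equation}\label{eq:shell}
\Big(\int_X\kappa''(\psi)\,|F_1|_H^2\,dV\Big)^{1/2}\leq\|f\|_k+C\sqrt{\lambda S}+C\lambda^{-k}\sqrt{S'} .
\end{equation}

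\noindent{\bf Choice of the weights.} We use the auxiliary functions of Guan and Zhou ([GZ15]), together with the twisting of minimal solutions due to Berndtsson and Charpentier ([BC00]), as applied by Chen ([Che11]) and B\l ocki ([Blo13]). For constant $R$, an estimate of the type (\ref{eq:twist}) below is Theorem 2.1 of [XZ26]. For $t\leq0$ set
$$c_1(t)=\frac{c(0)}\delta+\int_t^0c,\qquad c_2(t)=\frac{c(0)}{\delta^2}+\int_t^0c_1,\qquad w=-\log c_2 .$$
Then
\begin{equation}\label{eq:ode}
w'c_2=c_1\leq C_0,\qquad(w'^2-w'')\,c_2=c .
\end{equation}
The function $c_2^2w''=c_1^2-cc_2$ vanishes at $0$ and has derivative $-cc_1-c'c_2<0$. Thus $w''\geq0$ and $0<w'\leq w'(0)=\delta$. Moreover $w'\to0$ at $-\infty$, so we may assume that $w'(\log\lambda^2)\leq a$.

The function $\sigma=\log(\lambda^2R^2)+\kappa(\psi)$ is smooth, and $\log|s|^2\leq\sigma\leq0$. From now on, $w,c_1,c_2$ and their derivatives are evaluated at $\sigma$, and $\kappa',\kappa''$ at $\psi$. The curvature of $Hc_2=He^{-w}$ is
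$$i\Theta_h(L)+(m+w'\kappa')\,\ddb\log|s|^2+2\big(a-w'(1-\kappa')\big)\,\ddb(-\log R)+\gamma,$$
where $\gamma=w''\,i\partial\sigma\wedge\db\sigma+w'\kappa''\,i\partial\psi\wedge\db\psi$. Where $\kappa'<1$ we have $\sigma\leq\log\lambda^2$, hence $w'\leq a$. By (\ref{eq:curv}), this curvature is at least $\gamma$.

\vspace{1ex}

\noindent{\bf The last equation.} On $X_b$, the equation $\db u=\db(\chi F_1)$ has the solution $-\kappa'F_1$, which is $L^2$ for $H$. Let $u$ be the solution of minimal norm for $Hc_1$. On $X_b$ the functions $c_1,c_2$ are bounded above and below by positive constants. By (\ref{eq:ode}), $w'u$ is orthogonal to the holomorphic sections for $Hc_2$. It is therefore the minimal solution of
$$\db(w'u)=w''\,\db\sigma\wedge u-w'\kappa''\,\db\psi\wedge F_1 .$$
Lemma \ref{Lem:dbar} on $X_b$ with $t=0$, and the Cauchy--Schwarz inequality, give
$$\int_{X_b}w'^2|u|_H^2\,c_2\,dV\leq\int_{X_b}\big(w''|u|_H^2+w'\kappa''|F_1|_H^2\big)\,c_2\,dV .$$
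Use (\ref{eq:ode}) and take a weak limit as $b\to\infty$. We obtain a solution on $X$ with
\begin{equation}\label{eq:twist}
\int_Xc(\sigma)\,|u|_H^2\,dV\leq C_0\int_X\kappa''\,|F_1|_H^2\,dV .
\end{equation}

The section $F=\chi F_1-u$ is holomorphic. Near $Y$, $F-F_1=-u$ is locally $L^2$ for $H$, so $F$ extends $f$. Since $c(\log|s|^2)\leq c(\sigma)$, the estimates (\ref{eq:inside}), (\ref{eq:shell}) and (\ref{eq:twist}) yield
$$\Big(\int_Xc(\log|s|^2)\,|F|^2_H\,dV\Big)^{1/2}\leq\big(\sqrt{C_0}+o(1)\big)\|f\|_k+C\lambda^{-k}\sqrt{S'},$$
where $o(1)$ tends to $0$ with $\lambda$, at a rate depending only on the allowed data. Choose $\lambda$ in terms of $\varepsilon$ and square. This proves theorem \ref{The:main}. \hfill$\Box$

\subsection{Estimation of the solution in theorem \ref{The:compact}}\label{sec:compact}

One always has $\ddb\log|s|^2\geq-\{i\Theta(E)s,s\}/|s|^2$. So (\ref{eq:curv}) holds on the weakly pseudoconvex manifold $X_b$, with $\delta=1/\sup_{X_b}\alpha$. For a large constant $K$, define $R$ on $X_b$ by
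\begin{equation}\label{eq:R}
\frac1R=K\Big(\sqrt M+\frac1{b-\Phi}\Big).
\end{equation}
Then $-\log R$ is psh, $|dR|\leq|d\Phi|/K$, and $R\leq K^{-1}\min(M^{-1/2},b-\Phi)$.

We claim that $R$ is $A$-admissible on $X_b$ for the section $e\cdot s$, with $K$ and $A$ independent of $(L,h)$. Cover $Y\cap\overline{X_b}$ by finitely many charts $(\zeta',\zeta'')$, each relatively compact in a larger one, in which $e\cdot s=\zeta'$ for some holomorphic frame of $E$. At $y\in Y\cap X_b$, use the coordinates $z=(\zeta-\zeta(y))/R(y)$.

For large $K$, the set $P(2)$ lies in $X_b$, and $\log(R/R(y))$ is bounded in $C^1$ on it. The bounds for $\omega/R(y)^2$ and for the metric of $E$ are clear. Since $R^{l+2}|\nabla^l\Theta_h(L)|\leq1$ for $l\leq k-1$, the curvature of $L$ is bounded in $C^{k-1}(P(2))$, and lemma \ref{Lem:frame} provides the frame of $L$. Finally, let $e|s(x)|<R(x)/A$. Then $x$ lies in one of the finitely many charts, at distance at most $CR(x)/A$ from $y=(0,\zeta''(x))$. Hence $y\in X_b$ and $x\in W_y$ when $K$ and $A$ are large. This proves the claim.

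Apply theorem \ref{The:main} on $X_b$ to the section $e\cdot s$, with $a=k$, $\varepsilon=1$ and $c(t)=e^{kt}(2-t)^{-2}$. We get an extension $F_0$ on $X_b$ with
$$\int_{X_b}\frac{|F_0|^2R^{2k}}{|s|^{2r}(\log|s|)^2}\,dV\leq C\sum_{j\leq k}\int_{Y\cap X_b}|f|_j^2\,R^{2j}\,d\mu .$$
We have $R^2\leq1/M$ on $X_b$ and $R^2\geq1/(CM)$ on $\Omega$. So $F_0$ satisfies the required estimate with $\eta=0$. The same argument gives an extension on every $X_{b+l}$. Lemma \ref{Lem:runge} with $H=h|s|^{-2m}$ completes the proof, since $|s|^{-2r}(\log|s|)^{-2}\leq|s|^{-2m}$. \hfill$\Box$

\vspace{1ex}

In [Pop05] one projects onto the conormal bundle after each differentiation. The resulting operators also have the triangular form (\ref{eq:triangular}), up to normalization. This is the only property of the $P_j$ needed for (\ref{eq:taylor}), so theorem \ref{The:compact} holds for those operators as well.

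\subsection{Optimality of the estimates}

We prove theorem \ref{The:sharp}. In all four examples $\omega$ is Euclidean and the bundles are trivial.

\vspace{1ex}

\noindent{\bf (i) The leading constant.} Let $\beta$ be smooth and convex, and equal to $\max(t,0)$ for $|t|\geq\epsilon$. Take $X=\C^r$ and $s=z$. Give $E$ the metric $e^{-\beta(\log|z|^2)}$ and $L$ the metric $e^{-(m+\delta)\beta(\log|z|^2)}$. Then $|s|\leq1$, (\ref{eq:curv}) holds, and a small constant $R$ is admissible. Let $f$ be the jet of $z_1^k$, so that $\|f\|_j=0$ for $j<k$. The weights are radial, so the minimal extension is $z_1^k$. For it, the left side in theorem \ref{The:main} equals
$$\|f\|_k^2\int_\R c(t-\beta(t))\,e^{-\delta\beta(t)}\,dt .$$
The integral tends to $C_0$ as $\epsilon\to0$.

\vspace{1ex}

\noindent{\bf (ii) The powers of $R$.} Put $\zeta=z_2-z_1$ and $X=\{|z_1|<1,\ |\zeta|<1\}$, with $s=z_1$ and flat metrics. For large $K$, the formula
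$$1/R=K\big((1-|z_1|^2)^{-1}+(1-|\zeta|^2)^{-1}\big)$$
defines an admissible scale, as in section \ref{sec:compact}. Let $f$ be the jet of $z_1^jz_2^p$, with $p\to\infty$. Then $|f|_l=0$ for $l\neq j$, and $\|f\|_j^2\simeq p^{-2j-1}$. In the coordinates $(z_1,\zeta)$, the coefficient of $z_1^k$ in any extension is $\binom p{k-j}\zeta^{p-k+j}$. By Parseval's formula on $1/4<|z_1|<1/2$, the left side in theorem \ref{The:main} is at least
$$C^{-1}p^{2(k-j)}\int_{|\zeta|<1}|\zeta|^{2p}(1-|\zeta|)^{2k}\,d\ell\simeq p^{-2j-1}.$$
A weight $o(R^{2j})$ would make the right side $o(p^{-2j-1})$. If all powers of $R$ are deleted, the left side is at least $C^{-1}p^{2(k-j)-1}$, while the right side is $O(1/p)$.

\vspace{1ex}

In the last two examples $X=\{|z|<1/e\}\subset\C$, $s=z$, $E$ is flat, $\alpha=1$, $0\in\Omega$, and $h=e^{-\varphi}$ with $\varphi$ subharmonic and uniformly bounded above. Here $\nabla^j\tilde f=e^{\varphi}\partial_z^j(e^{-\varphi}\tilde f)$, in our sense and in that of [Pop05]. At $0$ this is computed by setting $\bar z=0$ in the Taylor series of $\varphi$. The left side in theorem \ref{The:compact} is at least $C^{-1}|F^{(k)}(0)|^2$.

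\vspace{1ex}

\noindent{\bf (iii) The powers of $M$.} Let $\epsilon\to0$, $t=1/\log(1/\epsilon)$, and
$$\varphi=t\log(|z-\epsilon|^2+\epsilon^2).$$
Setting $\bar z=0$ gives $\varphi(0)+t\log(1-z/(2\epsilon))$, and $e^{-\varphi(0)}\leq e^2$. So the jet $f$ of $z^j(1-z/(2\epsilon))^t$ has $|f|_l=0$ for $l\neq j$, and $|f|_j\leq C$. Every extension satisfies
$$|F^{(k)}(0)|^2\geq C^{-1}t^2\epsilon^{-2(k-j)}.$$
We have $|\nabla^l\Theta|\leq Ct\epsilon^{-l-2}$ and $|\Theta(0)|\simeq t\epsilon^{-2}$. Hence $M\leq C\epsilon^{-2}$ and $\log M\simeq1/t$. If $k=1$, then $M\simeq t\epsilon^{-2}$. Both lower bounds follow.

\vspace{1ex}

\noindent{\bf (iv) The derivatives of the curvature.} Let $k\geq2$ and
$$\varphi=\mathrm{Re}(z^k)\log(|z|^2+\epsilon^2)+K|z|^2 .$$
Then $\partial_z\partial_{\bar z}\varphi-K=\mathrm{Re}\,\partial_z\big(z^{k+1}/(|z|^2+\epsilon^2)\big)$. This function of $(z,\epsilon)$ is homogeneous of degree $k-2$ and smooth away from the origin. So it is bounded in $C^{k-2}(X)$, uniformly in $\epsilon$. For a fixed large $K$, the weights $\varphi$ are thus subharmonic and uniformly bounded, and their curvatures are bounded in $C^{k-2}$.

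Setting $\bar z=0$ gives $z^k\log\epsilon$. The jet $f$ of $1+z^k\log\epsilon$ therefore has $|f|_0$ independent of $\epsilon$, and $|f|_j=0$ for $1\leq j\leq k$. But $|F^{(k)}(0)|=k!\,|\log\epsilon|\to\infty$. \hfill$\Box$

\subsection{The case of a singular subvariety}

To prove theorem \ref{The:sing} we need a substitute for (\ref{eq:thin}).

\begin{Lem}\label{Lem:sing} There are $\eta,\rho_0\in\,]0,1[$ and $N_0>0$ such that, for $x\in\overline{X_b}$, $\rho\leq\rho_0$, and every holomorphic function $g$ in $\cI(\Psi)$ on $B(x,2\rho)$,
$$\int_{B(x,\rho)}|g|^2e^{-(1+\eta)\Psi}dV\leq\rho^{-N_0}\int_{B(x,2\rho)\cap\{e^\Psi>\rho^{N_0}\}}|g|^2\,dV .$$
\end{Lem}

\noindent{\it Proof.} By compactness the question is local. Let $\pi$ be a log resolution of the ideal $(q_l)$. Cover the preimage of a compact set by finitely many charts, each relatively compact in a larger one, in which
$$e^{\Psi\circ\pi}\simeq\prod|\zeta_l|^{2a_l},\qquad|\mathrm{Jac}\,\pi|\simeq\prod|\zeta_l|^{e_l}.$$
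Let $d_l\geq0$ be the least integer with $d_l+e_l-a_l>-1$. Then $g\circ\pi$ is divisible by $\zeta^d$. Choose $\eta$ such that $d_l+e_l-(1+\eta)a_l>-1$ in all the charts.

Let $\pi(\zeta)\in B(x,\rho)$. Consider the polydisc centred at $\zeta$ whose $l$-th radius is $\rho/C$ if $|\zeta_l|\geq2\rho/C$, and $4\rho/C$ otherwise. For large $C$ it is mapped into $B(x,3\rho/2)$. On its distinguished boundary all coordinates have modulus at least $\rho/C$. The maximum principle for $(g\circ\pi)/\zeta^d$ gives, for some $N'$ and small $\rho$,
$$|g\circ\pi(\zeta)|\leq\rho^{-N'}|\zeta^d|\,\sup\{|g(x')|\,;\,x'\in B(x,3\rho/2),\ e^{\Psi(x')}\geq\rho^{N'}\}.$$
The $q_l$ are Lipschitz. So, for some $N''$, each such $x'$ is the centre of a ball of radius $\rho^{N''}$, contained in $B(x,2\rho)$, on which $e^\Psi>\rho^{N''}$. Bound $|g(x')|^2$ by the mean value inequality on that ball, and integrate in $\zeta$. The integral converges by the choice of $\eta$. \hfill$\Box$

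\vspace{1ex}

\noindent{\it Proof of theorem \ref{The:sing}.} We may assume that $\Psi\leq0$ on $X_b$. Work on $X_b$ with the scale (\ref{eq:R}), and set
$$N_1=2(N_0+1)/\eta,\quad\psi=\Psi-N_1\log R,\quad H=he^{-\psi},\quad\delta'=\min(\inf_{X_b}\delta,\ \eta/2).$$
The curvature conditions of the gluing principle hold. Rescale finitely many charts by $R$ as in section \ref{sec:compact}, now around every point of $X_b$. The construction of section \ref{sec:glue}, with a separated subset of $X_b$ in place of one of $Y$, gives a $B$-covering of all of $X_b$. For large $K$ we have $U_i\subset B(y_i,M^{-1/2})\cap X_b$. By lemma \ref{Lem:frame} with $k=1$, $L$ has a frame on $U_i$ with bounded weight. These bounds, and $B$, are independent of $(L,h)$ and of large $K$.

Since $\psi\leq-N_1\log R$, we have
$$H'/h\leq C\,R^{(1+\eta)N_1}e^{-(1+\eta)\Psi}\ \mbox{ on }T,\qquad H'/h\geq R^{(1+\eta/2)N_1}\ \mbox{ on }X_b .$$
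Cover $V_i\cap V_j$ by boundedly many balls of radius $\rho\simeq R_i$ whose doubles lie in $U_i\cap U_j$. As $N_1>N_0$, for large $K$ the set $U_i\cap\{e^\Psi>\rho^{N_0}\}$ misses $T=\{e^\Psi\leq R^{N_1}\}$. Lemma \ref{Lem:sing} now gives (\ref{eq:nc}) with the constant
$$CR_i^{\eta N_1/2-N_0}=CR_i\leq C/K .$$
Fix $K$ so large that proposition \ref{Prop:glue} applies, and take the given liftings as the $g_i$. Then $|G_0|\leq1$ and $\mathcal N\leq C\,\mathrm{vol}(X_b)$. We obtain an extension $F_0$ on $X_b$ with
$$\int_{X_b}|F_0|^2R^{2N_1}dV\leq C,\qquad\mbox{hence}\qquad\int_\Omega|F_0|^2dV\leq CM^{N_1}.$$
By compactness, $f$ has uniformly bounded liftings on all sufficiently small balls centred in $X_{b+l}$. So the same argument, with a larger $M$, extends $f$ to each $X_{b+l}$. Lemma \ref{Lem:runge} with the metric $he^{-\Psi}$ gives the required extension to $X$. \hfill$\Box$

\vspace{3ex}

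\noindent{\Large\bf References}

\vspace{1ex}

{\parindent0pt\parskip1ex

[BC00] B. Berndtsson, Ph. Charpentier --- {\it A Sobolev Mapping Property of the Bergman Kernel} --- Math. Z. {\bf 235} (2000) 1--10.

[Blo13] Z. B\l ocki --- {\it Suita Conjecture and the Ohsawa--Takegoshi Extension Theorem} --- Invent. Math. {\bf 193} (2013) 149--158.

[CDM17] J. Cao, J.-P. Demailly, S. Matsumura --- {\it A General Extension Theorem for Cohomology Classes on Non Reduced Analytic Subspaces} --- arXiv:1703.00292.

[Che11] B.-Y. Chen --- {\it A Simple Proof of the Ohsawa--Takegoshi Extension Theorem} --- arXiv:1105.2430.

[CP24] J. Cao, M. P\u aun --- {\it On the Ohsawa--Takegoshi Extension Theorem}, with an appendix by B. Berndtsson --- J. Geom. Anal. {\bf 34} (2024); arXiv:2002.04968.

[Dem82] J.-P. Demailly --- {\it Estimations $L^2$ pour l'op\'erateur $\db$ d'un fibr\'e vectoriel holomorphe semi-positif au-dessus d'une vari\'et\'e k\"ahl\'erienne compl\`ete} --- Ann. Sci. \'Ecole Norm. Sup. {\bf 15} (1982) 457--511.

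[Dem94] J.-P. Demailly --- {\it Regularization of Closed Positive Currents of Type $(1,1)$ by the Flow of a Chern Connection} --- in Contributions to Complex Analysis and Analytic Geometry, Vieweg (1994) 105--126.

[Dem16] J.-P. Demailly --- {\it Extension of Holomorphic Functions Defined on Non Reduced Analytic Subvarieties} --- in The Legacy of Bernhard Riemann after One Hundred and Fifty Years (2016); arXiv:1510.05230.

[Fin22] S. Finski --- {\it The Asymptotics of the Optimal Holomorphic Extensions of Holomorphic Jets along Submanifolds} --- arXiv:2207.02761.

[GZ15] Q. Guan, X. Zhou --- {\it A Solution of an $L^2$ Extension Problem with an Optimal Estimate and Applications} --- Ann. of Math. {\bf 181} (2015) 1139--1208.

[His12] T. Hisamoto --- {\it Remarks on $L^2$-Jet Extension and Extension of Singular Hermitian Metric with Semipositive Curvature} --- arXiv:1205.1953.

[H\"or90] L. H\"ormander --- {\it An Introduction to Complex Analysis in Several Variables} --- 3rd edition, North-Holland, 1990.

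[Hos17] G. Hosono --- {\it The Optimal Jet $L^2$ Extension of Ohsawa--Takegoshi Type} --- arXiv:1706.08725.

[Man93] L. Manivel --- {\it Un th\'eor\`eme de prolongement $L^2$ de sections holomorphes d'un fibr\'e hermitien} --- Math. Z. {\bf 212} (1993) 107--122.

[MV17] J. McNeal, D. Varolin --- {\it Extension of Jets with $L^2$ Estimates, and an Application} --- arXiv:1707.04483.

[OT87] T. Ohsawa, K. Takegoshi --- {\it On the Extension of $L^2$ Holomorphic Functions} --- Math. Z. {\bf 195} (1987) 197--204.

[Pop05] D. Popovici --- {\it $L^2$ Extension for Jets of Holomorphic Sections of a Hermitian Line Bundle} --- Nagoya Math. J. {\bf 180} (2005) 1--34; arXiv:math/0409170.

[RZ21] S. Rao, R. Zhang --- {\it $L^2$ Extension Theorem for Jets with Variable Denominators} --- C. R. Math. {\bf 359} (2021) 181--193.

[XZ22] W. Xu, X. Zhou --- {\it Optimal $L^2$ Extensions of Openness Type} --- arXiv:2202.04791.

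[XZ26] W. Xu, X. Zhou --- {\it Optimal $L^2$ Extensions of Openness Type II} --- arXiv:2612.42636.

[ZZ19] X. Zhou, L. Zhu --- {\it Extension of Cohomology Classes and Holomorphic Sections Defined on Subvarieties} --- arXiv:1909.08822.

}

\end{document}
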